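\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Gor}{Gor}

\begin{document}

\title{On the limits of spin models with a fixed number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition functions of spin models with $q$ states, also known as
weighted graph homomorphism functions, do not form a closed set. We
determine their closure over the complex numbers for every $q$: it consists
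of the partition functions of models on {\em smoothable} algebras of
dimension $q$. We deduce that the determinantal equations of
Draisma-Gijswijt-Lov\'asz-Regts-Schrijver cut out this closure if and only
if $q \leq 13$, and that a limit whose connection ranks grow like $n^k$ can
require more than $n^2/24$ states. We also give a negative answer to the
question of Freedman-Lov\'asz-Schrijver whether connection ranks remain
log-convex without reflection positivity.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FLS}, Freedman, Lov\'asz and Schrijver characterised the partition
functions of spin models with positive vertex weights and real edge weights:
their connection matrices are positive semidefinite and have exponentially
bounded rank. Schrijver treated complex edge weights with all vertex weights
equal to $1$ \cite{Sch09,Sch13}. Cai and Govorov treated arbitrary weights,
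by means of the symmetric rank of connection tensors \cite{CG}.

Once vertex weights can cancel, the partition functions with $q$ states no
longer form a closed set. For instance, the number of perfect matchings is a
limit of partition functions with two states, but it is not the partition
function of any spin model \cite{CG}. One is thus led to ask which graph
parameters are limits of spin models with $q$ states. Necessary conditions
are known: the rank bounds of \cite{FLS} and the determinantal equations of
Draisma, Gijswijt, Lov\'asz, Regts and Schrijver \cite{DGLRS} pass to
limits. To our knowledge, the limits themselves have not been characterised,
and it was not known whether those equations are sufficient.

We settle both problems. A spin model can be defined on any
finite-dimensional commutative algebra, the usual case being $\CC^q$. We
prove that the limits come precisely from the {\em smoothable} algebras of
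dimension $q$, and that the equations of \cite{DGLRS} are sufficient
precisely when $q \leq 13$.

The main difficulty is that convergence of partition functions does not
force the underlying models to converge. We use invariant theory to replace
a given sequence of models by one whose moments converge, and then show that
states escaping to infinity can be discarded. The solutions of the
equations, in turn, come from {\em Gorenstein} algebras, and for suitable
weights the algebra can be read off from the values on trees. The threshold
$13$ then comes from the work of Casnati, Jelisiejew and Notari \cite{CJN}.

Several ingredients have close relatives in the literature. Biaggi, Draisma
and Seynnaeve \cite{BDS} used Gorenstein algebras and \cite{CJN} to decide
when Robeva's quadrics define the limits of orthogonally decomposable
tensors within an open set. Our Theorem~\ref{thm:Equations} uses the same
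method of comparing components, and the algebras in
Section~\ref{sec:States} are instances of their unitalisation. The use of
orthogonal invariants together with a Nullstellensatz is from
\cite{Szegedy,DGLRS}. Proposition~\ref{prop:Evaluations} is an affine
counterpart of the description of secant varieties of high-degree Veronese
varieties in \cite{BB}. Finally, Whistler \cite{Whistler} recently
identified the parameters of exponentially bounded {\em edge}-connection
rank with the mixed partition functions of \cite{RS}. That class is strictly
larger than the class of limits studied here.

\subsection{Organisation of this paper}
Section~\ref{sec:Setup} contains the definitions and the main results,
Theorems~\ref{thm:Closure}, \ref{thm:Equations} and~\ref{thm:States}. In
Section~\ref{sec:Simple} we show that convergence on simple graphs is
enough, and in Section~\ref{sec:Evaluations} we study limits of moment
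functionals. Section~\ref{sec:Closure} combines these to describe the
closure. In Section~\ref{sec:Trees} we recover an algebra from a partition
function, which leads in Section~\ref{sec:Equations} to the threshold $13$.
Section~\ref{sec:States} compares the number of states with connection
ranks, and ends with the counterexample to log-convexity.

\section{Set-up} \label{sec:Setup}

\subsection{Spin models and their limits}
Graphs are finite and may have loops and multiple edges. A {\em graph
parameter} is a complex-valued function $f$ on isomorphism classes of
graphs. It is {\em multiplicative} if $f(\emptyset)=1$ and $f(G \sqcup
H)=f(G)f(H)$. Besides the topology of pointwise convergence we use the
Zariski topology on graph parameters, in which closed sets are common zero
sets of polynomials in the values $f(G)$.

\begin{de}[\cite{HJ,FLS}]
A {\em spin model with $q$ states} consists of a vector $\alpha \in \CC^q$
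and a symmetric matrix $B \in \CC^{q \times q}$. Its partition function is
\[ G \mapsto \sum_{\phi:V(G) \to \{1,\ldots,q\}} \ \prod_{v \in V(G)}
\alpha_{\phi(v)} \prod_{uv \in E(G)} B_{\phi(u),\phi(v)}. \]
We write $S_q$ for the set of these partition functions, and $Y_q$ for the
set of pointwise limits of sequences in $S_q$.
\end{de}

\subsection{Models on algebras}
Unless it is a polynomial ring, an {\em algebra} is a finite-dimensional,
commutative, associative, unital $\CC$-algebra. The zero algebra is allowed.

\begin{de}
A {\em model} on an algebra $A$ is a triple $(A,\ell,\beta)$, where $\ell
\in A^*$ and where $\beta \in A \otimes A$ is symmetric. For a graph $G$, a
vertex $u$ and $a \in A$, let $a^{(u)} \in A^{\otimes V(G)}$ have $a$ in
position $u$ and $1$ elsewhere. For an edge $e=uv$, possibly a loop, let
$\beta_e$ be the image of $\beta$ under $a \otimes b \mapsto
a^{(u)}b^{(v)}$. The partition function of the model is
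\[ Z(G):=\ell^{\otimes V(G)} \Big( \prod_{e \in E(G)} \beta_e \Big). \]
We then say that $Z$ {\em has a model on $A$}, of dimension $\dim(A)$. The
model is {\em nondegenerate} if the bilinear form $(a|b):=\ell(ab)$ is.
\end{de}

The models on the product algebra $\CC^q$ are the spin models with $q$
states. If $A' \to A$ is a surjective homomorphism, then pulling back $\ell$
and lifting $\beta$ gives a model on $A'$ with the same partition function.
In particular, we can always {\em pad} a model, replacing $A$ by $A \times
\CC^j$. Thus $S_q \subseteq S_{q+1}$ and $Y_q \subseteq Y_{q+1}$.

\begin{ex}
Take $A=\CC[x]/(x^2)$, let $\ell$ be the coefficient of $x$, and put
$\beta=1 \otimes 1 + x \otimes x$. Then $Z(G)$ counts the perfect matchings
of $G$. Replacing $x^2$ by $x(x-t)$ with $t \neq 0$ gives the spin model
\[ \alpha=(t^{-1},-t^{-1}), \qquad
B=\begin{pmatrix} 1+t^2 & 1 \\ 1 & 1 \end{pmatrix}. \]
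Letting $t \to 0$ we recover the known fact that $Z \in Y_2$.
\end{ex}

\subsection{The determinantal equations}
Let $R=\CC[x_1,\ldots,x_d]$. A linear functional $h \in R^*$ is called an
{\em edge-colouring model} (a {\em vertex model} in \cite{HJ,DGLRS}). Its
partition function is
\[ p_h(G):=\sum_{\kappa:E(G) \to \{1,\ldots,d\}} \ \prod_{v \in V(G)}
h \Big( \prod_{e \ni v} x_{\kappa(e)} \Big), \]
where a loop at $v$ is counted twice. The {\em rank} of $h$ is the
codimension of the ideal $I_h:=\{P \in R \mid h(PR)=0\}$. Equivalently, it
is the rank of the moment matrix $(h(x^{a+b}))_{a,b}$.

\begin{lm} \label{lm:Dictionary}
\begin{enumerate}
\item The partition function of a model of dimension $n$ equals $p_h$ for
some $h$ in $n$ variables of rank at most $n$. For a spin model, $h$ can be
taken to be a linear combination of $n$ evaluations at points of $\CC^n$.
\item If $h \in R^*$ vanishes on an ideal $I$ of finite codimension, then
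$p_h$ has a model on $R/I$. For $I=I_h$, this model is nondegenerate.
\end{enumerate}
\end{lm}

\begin{proof}
Over $\CC$ we can write $\beta=\sum_{c=1}^n b_c \otimes b_c$. Put
$h(P):=\ell(P(b_1,\ldots,b_n))$. Expanding $\prod_e \beta_e$ gives $Z=p_h$,
and $I_h$ contains the kernel of $P \mapsto P(b_1,\ldots,b_n)$. If
$A=\CC^n$, then each coordinate of this homomorphism is an evaluation. This
proves (1). For (2), let $\ell$ be induced by $h$, let $\beta$ be the image
of $\sum_c x_c \otimes x_c$, and use the same expansion.
\end{proof}

Given distinct vertices $u_0,\ldots,u_q,v_0,\ldots,v_q$ of a graph $G$ and a
permutation $\pi$ of $\{0,\ldots,q\}$, let $G/\pi$ be obtained by
identifying each $u_i$ with $v_{\pi(i)}$. All edges are kept.

\begin{de}
Let $X_q$ be the set of multiplicative graph parameters $f$ such that
\begin{equation} \label{eq:Det}
\sum_\pi \sgn(\pi) f(G/\pi)=0
\end{equation}
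for all graphs $G$ and all distinct $u_0,\ldots,u_q,v_0,\ldots,v_q \in V(G)$.
\end{de}

\begin{thm}[{\cite[Theorems 1 and 2]{DGLRS}}] \label{thm:DGLRS}
A graph parameter lies in $X_q$ if and only if it equals $p_h$ for an
edge-colouring model $h$ of rank at most $q$.
\end{thm}

In \cite{DGLRS} the $v_i$ may coincide, but then the terms of
\eqref{eq:Det} cancel in pairs. Moreover, the hypothesis of their Theorem~1
for $q$ colours is the special case of \eqref{eq:Det} where the $u_i$ are
pendant vertices.

By Lemma~\ref{lm:Dictionary}, $X_q$ is the set of parameters that have a
model of dimension at most $q$. It is Zariski closed, so $Y_q \subseteq X_q$.

\subsection{Smoothable and Gorenstein algebras}
Let $\Alg_q$ be the affine variety of algebra structures on the vector space
$\CC^q$, each given by its multiplication and its unit. An algebra of
dimension $q$ is {\em smoothable} if, in some basis, it is a limit of points
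of $\Alg_q$ isomorphic to the product algebra $\CC^q$. The Euclidean and
Zariski topologies give the same notion. A product of algebras is smoothable
if and only if each factor is \cite{BJ}.

An algebra is {\em Gorenstein} if it admits a linear form $\ell$ for which
$(a|b)=\ell(ab)$ is nondegenerate. These algebras form an open subset
$\Gor_q \subseteq \Alg_q$. By Lemma~\ref{lm:Dictionary} and padding,
\begin{equation} \label{eq:Xq}
X_q=\{f \mid f \text{ has a model on a Gorenstein algebra of dimension } q\}.
\end{equation}

\begin{thm}[\cite{CJN,IE}] \label{thm:CJN}
Every Gorenstein algebra of dimension at most $13$ is smoothable. There is a
Gorenstein algebra of dimension $14$ that is not smoothable.
\end{thm}

\subsection{The main question}

\begin{que}
Which graph parameters lie in $Y_q$? For which $q$ are they exactly the
multiplicative solutions of \eqref{eq:Det}?
\end{que}

The next two theorems give the answers.

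\begin{thm} \label{thm:Closure}
For a graph parameter $f$, the following are equivalent:
\begin{enumerate}
\item $f \in Y_q$;
\item $f$ lies in the Zariski closure of $S_q$;
\item $f$ has a model on a smoothable algebra of dimension $q$.
\end{enumerate}
Moreover, let $\mathcal{C}$ be a class of graphs that contains all simple
graphs. A function on $\mathcal{C}$ is a pointwise limit on $\mathcal{C}$ of
elements of $S_q$ if and only if it is the restriction of such an $f$.
\end{thm}

\begin{thm} \label{thm:Equations}
We have $X_q=Y_q$ if and only if $q \leq 13$. For each $q \geq 14$ there is
an $f \in X_q$ that is not a limit of elements of $S_q$ even on trees. For
all $q \geq 1$, the irreducible components of $X_q$ are in bijection with
those of $\Gor_q$, and $Y_q$ is one of them.
\end{thm}

\subsection{The number of states}
A {\em $k$-labelled graph} has $k$ distinct vertices labelled $1,\ldots,k$.
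The product $GH$ of two such graphs is their disjoint union with equally
labelled vertices identified. The {\em connection rank} $r(f,k)$ is the rank
of the matrix $(f(GH))_{G,H}$.

Given a model, a $k$-labelled graph $G$ defines an element $a_G \in
A^{\otimes k}$: apply $\ell$ to the unlabelled positions of $\prod_e
\beta_e$. Then
\begin{equation} \label{eq:Gluing}
a_{GH}=a_G a_H \quad \text{and} \quad Z(G)=\ell^{\otimes k}(a_G).
\end{equation}
Hence $r(Z,k) \leq \dim(A)^k$. We define
\[ \rho(f):=\limsup_{k \to \infty} r(f,k)^{1/k}
\quad \text{and} \quad b(f):=\inf\{q \mid f \in Y_q\}. \]
For spin models with positive vertex weights and real edge weights, the
growth rate of the connection ranks is the least possible number of states
\cite{Lovasz}. For limits we obtain the following.

\begin{thm} \label{thm:States}
The number $b(f)$ is finite if and only if $f$ has a model. In that case
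$n:=\rho(f)$ is the least dimension of a model of $f$, and $n \leq b(f) \leq
n^n$. Furthermore, among the parameters with $b(f)$ finite:
\begin{enumerate}
\item if $\rho(f) \leq 13$, then $b(f)=\rho(f)$;
\item for each $n \geq 14$ there is an $f$ with $\rho(f)=n<b(f)$;
\item for each even $n \geq 4$ there is an $f$ with $\rho(f)=n$ and $b(f)
\geq n(n+2)/24$.
\end{enumerate}
\end{thm}

A bound on $\rho(f)$ alone does not make $b(f)$ finite. The obstruction in
the next example is a negative multiplicity, of the kind familiar from mixed
partition functions \cite{RS}.

\begin{ex}
Let $f(G)=\det(I+L_G)$, where $L_G$ is the Laplacian; this counts rooted
spanning forests. Taking Schur complements with respect to the unlabelled
vertices gives $f(GH)=D_G D_H \det(M_G+M_H)$, for scalars $D_G$ and $k
\times k$ matrices $M_G$. Expansion into minors yields $r(f,k) \leq
\binom{2k}{k} \leq 4^k$.

On the cycle of length $N \geq 3$, the value of $f$ is
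$\lambda^N+\lambda^{-N}-2$, where $\lambda=(3+\sqrt{5})/2$. The value of
$p_h$ on that cycle is $\tr(M^N)$ with $M=(h(x_ix_j))_{i,j}$. If $f=p_h$,
then $1$ would be an eigenvalue of $M$ of multiplicity $-2$. So
$b(f)=\infty$.
\end{ex}

\section{From simple graphs to all graphs} \label{sec:Simple}

\subsection{Motivation}
Loops are excluded in \cite{FLS,CG}, and graph parameters are often given
on simple graphs only. Invariant theory, however, needs all graphs. Cyclic
covers allow us to pass from one setting to the other.

\subsection{Cyclic covers}

\begin{prop} \label{prop:Simple}
If a sequence $(f_t)_t$ in $X_q$ is bounded on each simple graph, then it has
a subsequence that converges on all graphs.
\end{prop}

\begin{proof}
There are countably many graphs, so it suffices to show that $f_t(G)$ is
bounded for each $G$. We may assume that $q \geq 1$. Orient the edges of $G$
and number them $e_j=u_jv_j$ for $j=1,\ldots,m$. For $N \geq 1$, let $G_N$ be
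the graph on $V(G) \times \ZZ/N\ZZ$ with an edge $e_{j,i}$ from $(u_j,i)$ to
$(v_j,i+j)$ for all $j$ and $i$. Then $G_1=G$. For $N>2m$ the residues $\pm
1,\ldots,\pm m$ are nonzero and distinct, so $G_N$ is simple.

Let $h$ be an edge-colouring model in $q$ variables. We construct a square
matrix $T$, whose size $D$ depends only on $q$ and $m$, such that
\begin{equation} \label{eq:Transfer}
p_h(G_N)=\tr(T^N) \quad \text{for all } N \geq 1.
\end{equation}
Its rows and columns are indexed by arrays $s=(s_{j,a})_{1 \leq a \leq j \leq
m}$ with entries in $\{1,\ldots,q\}$. If $s'_{j,a+1}=s_{j,a}$ for all $a<j$,
then we set
\[ T_{s,s'}:=\prod_{v \in V(G)} h \Big( \prod_{j:\,u_j=v} x_{s'_{j,1}}
\prod_{j:\,v_j=v} x_{s_{j,j}} \Big), \]
and otherwise $T_{s,s'}:=0$. An edge colouring $\kappa$ of $G_N$ gives arrays
$s^{(i)}$, for $i \in \ZZ/N\ZZ$, via $s^{(i)}_{j,a}:=\kappa(e_{j,i-a})$. This
is a bijection from the colourings to the cyclic sequences of arrays with
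$s^{(i+1)}_{j,a+1}=s^{(i)}_{j,a}$ for $a<j$. The entry
$T_{s^{(i)},s^{(i+1)}}$ is the product of the weights of the vertices
$(v,i)$. This proves \eqref{eq:Transfer}.

By Lemma~\ref{lm:Dictionary}, each $f_t$ has such a matrix $T_t$. Put
$N:=2m+1$. The numbers $\tr(T_t^{Nk})=f_t(G_{Nk})$ for $k=1,\ldots,D$ are
bounded in $t$. By Newton's identities, so are the coefficients of the
characteristic polynomial of $T_t^N$. Hence the eigenvalues of $T_t$ are
bounded, and so is $f_t(G)=\tr(T_t)$.
\end{proof}

\section{Limits of sums of evaluations} \label{sec:Evaluations}

\subsection{Motivation}
In Lemma~\ref{lm:Dictionary}, spin models correspond to linear combinations
of evaluations. We first treat the case where these functionals themselves
converge. Even then, their coefficients and their points may be unbounded.

\subsection{Discarding the points at infinity}
Let $R=\CC[x_1,\ldots,x_q]$, and let $\Sigma \subseteq R^*$ be the set of
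functionals $\sum_{i=1}^q \alpha_i \ev_{z_i}$ with $\alpha_i \in \CC$ and
$z_i \in \CC^q$.

\begin{prop} \label{prop:Evaluations}
Suppose that $h_t \in \Sigma$ and that $h_t(P) \to h(P)$ for all $P \in R$.
Then $h$ vanishes on an ideal $I$ such that $R/I$ is smoothable of dimension
at most $q$.
\end{prop}

\begin{proof}
We will use repeatedly that $h_t(P_t) \to h(P)$ whenever $P_t \to P$
coefficientwise and the degrees of the $P_t$ are bounded.

Write $h_t=\sum_i \alpha_{t,i} \ev_{z_{t,i}}$. After passing to a
subsequence, each sequence $(z_{t,i})_t$ either converges or tends to
infinity in the Hermitian norm. For $i$ of the second kind and $t$ large, the
polynomial
\[ L_{t,i}:=1-\|z_{t,i}\|^{-2} \sum_{c=1}^q \overline{(z_{t,i})_c}\, x_c \]
vanishes at $z_{t,i}$, and it tends to $1$ as $t \to \infty$. Let $g_t$ be the
product of these polynomials. The functionals $P \mapsto h_t(g_tP)$ still
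converge to $h$, and they involve only the points of the first kind. Passing
to a further subsequence, we may therefore assume that $h_t$ is a linear
combination of evaluations at $n \leq q$ distinct points
$z_{t,1},\ldots,z_{t,n}$, each of which converges. If $n=0$, then $h=0$ and
we take $I=R$. So assume that $n \geq 1$.

The polynomials $m_{t,c}:=\prod_{i=1}^n (x_c-(z_{t,i})_c)$ converge to monic
polynomials $m_c \in \CC[x_c]$ of degree $n$. Let $W \subseteq R$ be the span
of the monomials in which every exponent is less than $n$. It is a complement
of each of the ideals $(m_{t,1},\ldots,m_{t,q})$ and $(m_1,\ldots,m_q)$. The
quotients by these ideals define multiplications $*_t$ and $*$ on $W$.
Division by monic polynomials shows that $*_t$ converges to $*$.

Let $J_t \subseteq W$ consist of the polynomials that vanish at
$z_{t,1},\ldots,z_{t,n}$. This is an ideal for $*_t$ with quotient $\CC^n$.
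The Grassmannian is compact, so we may assume that $J_t$ converges to a
subspace $J \subseteq W$ of codimension $n$. Then $J$ is an ideal for $*$.
Choose a complement $U$ of $J$ in $W$. For large $t$ it is also a complement
of $J_t$, and the algebra structures on $U$ induced by $(W,*_t)/J_t$ converge
to the one induced by $(W,*)/J$. So the latter algebra is smoothable. It
equals $R/I$, where $I:=J+(m_1,\ldots,m_q)$.

Finally, $h(m_cP)=\lim_t h_t(m_{t,c}P)=0$ for all $P \in R$. Each $w \in J$
is a limit of elements $w_t \in J_t$, so $h(w)=\lim_t h_t(w_t)=0$. Hence $h$
vanishes on $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Closure}} \label{sec:Closure}

The case $q=0$ is trivial, so let $q \geq 1$. We keep the notation
$R,\Sigma$ from Section~\ref{sec:Evaluations}.

\subsection{Making the moments converge}

\begin{lm} \label{lm:Lift}
If $f$ lies in the Zariski closure of $S_q$, then $f=p_h$ for some $h \in
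R^*$ that is a pointwise limit of a sequence in $\Sigma$.
\end{lm}

\begin{proof}
Let $\mathcal{P}$ be the ring of functions on $R^*$ that are polynomials in
the countably many coordinates $h(x^a)$. The orthogonal group $O_q(\CC)$ acts
on $R$, and hence on $\mathcal{P}$, which is a union of finite-dimensional
rational representations. For a graph $G$, let $p(G) \in \mathcal{P}$ be the
function $h \mapsto p_h(G)$. By the first fundamental theorem for the
orthogonal group, the invariants in $\mathcal{P}$ are spanned by the complete
contractions of products of homogeneous components of $h$. These contractions
are the functions $p(G)$; see \cite{Szegedy,DGLRS}.

Let $\mathfrak{a} \subseteq \mathcal{P}$ be the vanishing ideal of $\Sigma$.
It is stable under $O_q(\CC)$, because $\Sigma$ is. We claim that
$\mathfrak{a}$ and the elements $p(G)-f(G)$ together generate a proper ideal.
If not, then
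\[ 1=a+\sum_{j=1}^s c_j \, (p(G_j)-f(G_j)) \]
with $a \in \mathfrak{a}$ and $c_j \in \mathcal{P}$. After applying the
Reynolds operator, which preserves $\mathfrak{a}$, we may assume that each
$c_j$ is invariant. So $c_j=\sum_H c_{j,H}\, p(H)$, a finite sum with
$c_{j,H} \in \CC$. By Lemma~\ref{lm:Dictionary}, every $g \in S_q$ is the
partition function of an element of $\Sigma$. Evaluating at that element gives
\[ 1=\sum_{j,H} c_{j,H}\, g(H)\, (g(G_j)-f(G_j)). \]
This polynomial identity in $g$ holds on $S_q$, and therefore also for $g=f$.
There its right-hand side is zero. This contradiction proves the claim.

Choose a maximal ideal containing the proper ideal just found. Its residue
field has at most countable dimension over $\CC$, so it equals $\CC$. We
obtain an $h \in R^*$ with $p_h=f$ at which $\mathfrak{a}$ vanishes.

For each $D$, the restriction of $h$ to the polynomials of degree at most $D$
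lies in the Zariski closure of the set of restrictions of elements of
$\Sigma$. That set is the image of a polynomial map, so its Zariski and
Euclidean closures coincide. Hence we can choose $h_D \in \Sigma$ that differs
from $h$ by less than $1/D$ on all monomials of degree at most $D$. The
sequence $(h_D)_D$ converges pointwise to $h$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Closure}]
Clearly (1) implies (2). Assume (2). By Lemma~\ref{lm:Lift},
Proposition~\ref{prop:Evaluations} and Lemma~\ref{lm:Dictionary}, $f$ has a
model on a smoothable algebra of dimension at most $q$. Padding gives (3).

Assume (3). Keep $\ell$ and $\beta$ fixed, and approximate the algebra
structure by structures isomorphic to $\CC^q$. Each value $Z(G)$ is a
polynomial in the coordinates of the multiplication, the unit, $\ell$ and
$\beta$. So $f$ is a pointwise limit of elements of $S_q$, which is (1).

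For the last statement, suppose that a sequence in $S_q$ converges on
$\mathcal{C}$. By Proposition~\ref{prop:Simple}, a subsequence converges on
all graphs, and its limit is the required element of $Y_q$. The converse is
clear.
\end{proof}

\section{Reading off the algebra from trees} \label{sec:Trees}

\subsection{Motivation}
A graph parameter has many models. So a model on a non-smoothable algebra
does not by itself exclude membership in $Y_q$. We now choose the weights so
that the partition function determines the algebra.

\subsection{Structure constants}
Let $n \geq 1$. Write $P_i$ for the $1$-labelled path with $i$ edges,
labelled at one end. For a graph parameter $g$, put
\[ \Gamma(g):=(g(P_iP_j))_{0 \leq i,j<n}. \]
If $\Gamma(g)$ is invertible, let $c(g)$ be the multiplication on $\CC^n$ with
structure constants
\[ c_{ij}^k(g):=\sum_{l=0}^{n-1} g(P_iP_jP_l)\, (\Gamma(g)^{-1})_{lk}
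\qquad (0 \leq i,j,k<n). \]
These are rational functions in the values of $g$ on finitely many trees.

\begin{lm} \label{lm:Recover}
Let $g$ be the partition function of a model on $A$, and suppose that
$\Gamma(g)$ is invertible. Then $\dim(A) \geq n$. If $\dim(A)=n$, then
$a_{P_0}=1,a_{P_1},\ldots,a_{P_{n-1}}$ is a basis of $A$, and $c(g)$ is the
multiplication of $A$ in this basis.
\end{lm}

\begin{proof}
By \eqref{eq:Gluing}, $\Gamma(g)$ is the Gram matrix of the $a_{P_i}$, so
these are linearly independent. If they form a basis, then the formula for
the structure constants follows from $(a_{P_i}a_{P_j}|a_{P_l})=g(P_iP_jP_l)$.
\end{proof}

\begin{lm} \label{lm:Generic}
Let $A$ be an algebra of dimension $n$, and let $\ell \in A^*$ define a
nondegenerate form. Then there is a $\beta$ such that the partition function
$f$ of $(A,\ell,\beta)$ has $\Gamma(f)$ invertible.
\end{lm}

\begin{proof}
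There is an orthonormal basis $e_1,\ldots,e_n$ of $A$ with $(1|e_i) \neq 0$
for all $i$. Indeed, the orthonormal bases of a fixed orientation form an
irreducible variety, on which each of these conditions defines a nonempty
open set. Put $\beta:=\sum_{i=1}^n i\, e_i \otimes e_i$. By induction on $j$,
\[ a_{P_j}=\sum_{i=1}^n i^j\,(1|e_i)\, e_i. \]
By Vandermonde's determinant, $a_{P_0},\ldots,a_{P_{n-1}}$ is a basis. So its
Gram matrix $\Gamma(f)$ is invertible.
\end{proof}

\section{Proof of Theorem~\ref{thm:Equations}} \label{sec:Equations}

\subsection{The threshold}
Let $q \leq 13$ and $f \in X_q$. By \eqref{eq:Xq} and Theorem~\ref{thm:CJN},
$f$ has a model on a smoothable algebra of dimension $q$. So $f \in Y_q$ by
Theorem~\ref{thm:Closure}.

Now let $q \geq 14$. Let $A$ be the product of $\CC^{q-14}$ and a
non-smoothable Gorenstein algebra of dimension $14$. Then $A$ is Gorenstein
and not smoothable. Take $f \in X_q$ as in Lemma~\ref{lm:Generic}, with $n=q$.
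Suppose that a sequence $g_t \in S_q$ converges to $f$ on trees. Then
$\Gamma(g_t)$ is invertible for large $t$, and $c(g_t) \to c(f)$. By
Lemma~\ref{lm:Recover}, $c(g_t) \cong \CC^q$ and $c(f) \cong A$, and all these
algebras have the first basis vector as their unit. So $A$ is smoothable, a
contradiction.

\subsection{The components}
Let $C_1,\ldots,C_s$ be the irreducible components of $\Gor_q$. Each is stable
under change of basis, since $\mathrm{GL}_q(\CC)$ is connected. Let $F_i
\subseteq X_q$ be the set of partition functions of models on algebras in
$C_i$. This is the image of $C_i \times (\CC^q)^* \times S^2 \CC^q$ under a
map with polynomial coordinates. So its Zariski closure $\overline{F_i}$ is
irreducible, and by \eqref{eq:Xq} these closures cover $X_q$.

Suppose that $\overline{F_i} \subseteq \overline{F_j}$. Let $\Omega \subseteq
X_q$ be the open set where $\Gamma$ is invertible, again with $n=q$. By
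Lemma~\ref{lm:Recover}, $c$ is a Zariski continuous map $\Omega \to \Gor_q$
that sends $F_j \cap \Omega$ into $C_j$. Hence it also sends $\overline{F_j}
\cap \Omega$ into $C_j$. By Lemmas~\ref{lm:Recover} and~\ref{lm:Generic},
every algebra in $C_i$ is isomorphic to $c(f)$ for some $f \in F_i \cap
\Omega$. It follows that $C_i \subseteq C_j$, so $i=j$. Thus
$\overline{F_1},\ldots,\overline{F_s}$ are the distinct irreducible components
of $X_q$.

Finally, the algebras isomorphic to $\CC^q$ form an irreducible subset of
$\Gor_q$. It is open, being defined by nondegeneracy of the trace form. So its
closure is a component, say $C_1$. By Theorem~\ref{thm:Closure} we have $S_q
\subseteq F_1 \subseteq Y_q=\overline{S_q}$, whence $\overline{F_1}=Y_q$.
\qed

\section{Proof of Theorem~\ref{thm:States}} \label{sec:States}

\subsection{The growth of connection ranks}
The linear combination of graphs constructed in the next proof is a
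{\em contractor} in the sense of \cite{LS}.

\begin{lm} \label{lm:Growth}
If $f$ has a model, then $\rho(f)$ is the least dimension $n$ of a model
of $f$.
\end{lm}

\begin{proof}
We have seen that $\rho(f) \leq n$, so we may assume that $n \geq 1$. By
Lemma~\ref{lm:Dictionary}, $f$ has a nondegenerate model $(A,\ell,\beta)$ of
dimension $n$. Let $e_1,\ldots,e_n$ be an orthonormal basis of $A$, and let
$L_k \subseteq A^{\otimes k}$ be the span of the elements $a_G$. The spaces
$L_k$ are closed under permutations of the factors and under tensor products.
They are also closed under contraction with $(.|.)$, because this corresponds
to identifying two labelled vertices and removing their labels.

By minimality of $n$, we have $f \notin X_{n-1}$. So there is a $2n$-labelled
graph $G$ with $\sum_\pi \sgn(\pi) f(G/\pi) \neq 0$, where $\pi$ matches the
first $n$ labels with the last $n$. Antisymmetrise $a_G$ in the first $n$
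factors and in the last $n$ factors. The result is nonzero, because
contracting factor $i$ with factor $n+i$ for all $i$ gives a nonzero multiple
of the sum above. Since $\bigwedge^n A$ is one-dimensional, $L_{2n}$ contains
$\omega \otimes \omega$, where
\[ \omega:=\sum_\pi \sgn(\pi)\, e_{\pi(1)} \otimes \cdots \otimes e_{\pi(n)}. \]
Contracting factor $i$ with factor $n+i$ for $i=2,\ldots,n$ gives $(n-1)!
\sum_i e_i \otimes e_i$. Hence $\sum_i e_i \otimes e_i \in L_2$.

Identify $A^{\otimes 2k}$ with $\End(A^{\otimes k})$ by means of the form. It
follows that $L_{2k}$ contains all operators that permute the $k$ tensor
factors. These have real coordinates in our orthonormal basis, so the form is
nondegenerate on their span. Thus $r(f,2k)$ is at least the dimension of that
span.

By Schur--Weyl duality, this dimension is $\sum_\lambda d_\lambda^2$. Here
$d_\lambda$ runs over the dimensions of the irreducible representations of
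the symmetric group that occur in $A^{\otimes k}$. Their multiplicities
$m_\lambda$ satisfy
\[ \sum_\lambda m_\lambda d_\lambda=n^k \quad \text{and} \quad
\sum_\lambda m_\lambda^2=\dim S^k(\End A) \leq (k+1)^{n^2}. \]
The Cauchy--Schwarz inequality now gives $r(f,2k) \geq n^{2k}/(k+1)^{n^2}$,
so $\rho(f) \geq n$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:States}]
If $b(f)$ is finite, then $f$ has a model of dimension $b(f)$ by
Theorem~\ref{thm:Closure}. Conversely, suppose that $f$ has a model, and let
$n=\rho(f)$ be the least dimension of one. If $n=0$, then $b(f)=0$. Otherwise
write $f=p_h$, with $h$ in $n$ variables and of rank at most $n$. For each
$c$, the ideal $I_h$ contains a monic polynomial $m_c \in \CC[x_c]$ of degree
$n$. So $f$ has a model on $\CC[x_1,\ldots,x_n]/(m_1,\ldots,m_n)$. This
algebra has dimension $n^n$. It is smoothable, since we can perturb each $m_c$
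to have distinct roots. Hence $n \leq b(f) \leq n^n$.

Statement (1) follows from $f \in X_n=Y_n$. For (2), take the parameter $f \in
X_n \setminus Y_n$ from Section~\ref{sec:Equations}. It has $\rho(f)=n$ by
Lemmas~\ref{lm:Recover} and~\ref{lm:Growth}.

For (3), write $n=2m+2$ and let $F$ be a general symmetric trilinear form on
$U=\CC^m$. Consider the graded vector space
\[ A:=\CC 1 \oplus U \oplus U^* \oplus \CC y, \]
with summands in degrees $0,1,2,3$. Let $1$ be the unit, put
$uu':=F(u,u',.)$ and $u\xi=\xi u:=\xi(u)y$ for $u,u' \in U$ and $\xi \in U^*$,
and let all products of degree greater than $3$ be zero. This multiplication
is associative, since $(uu')u''=F(u,u',u'')y$ is symmetric. Let $\ell$ be the
coefficient of $y$; it defines a nondegenerate form. Choose $f$ as in
Lemma~\ref{lm:Generic}. As before, $\rho(f)=n$.

Suppose that $f \in Y_q$. For $g \in S_q$, equation \eqref{eq:Gluing} shows
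that
\[ \sum_{0 \leq i,j,k<n} g(P_iP_jP_k)\, s_is_js_k \]
is a sum of $q$ cubes of linear forms in $s$. For $g=f$, this expression is
the cubic form $a \mapsto \ell(a^3)$ in the basis $(a_{P_i})_i$. Restricting to
$U$, we see that $F(u,u,u)$ is a limit of sums of $q$ cubes of linear forms on
$U$. Such limits form a variety of dimension at most $qm$. As $F$ is general,
$qm \geq \binom{m+2}{3}$. Therefore
\[ q \geq \frac{(m+1)(m+2)}{6}=\frac{n(n+2)}{24}. \qedhere \]
\end{proof}

\subsection{Connection ranks need not be log-convex}
Freedman, Lov\'asz and Schrijver observe that $k \mapsto r(f,k)$ is log-convex
for reflection positive multiplicative $f$, and leave open whether this holds
in general \cite[Section 2.3 of the arXiv version]{FLS}. It fails already for
limits of spin models.

\begin{prop}
There is an $f \in Y_7$ with $r(f,2)^2>r(f,1)\,r(f,3)$. This remains true if
connection ranks are computed with loopless graphs only.
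\end{prop}

\begin{proof}
Let $A$ have basis $1,e_1,\ldots,e_5,y$, with $e_ie_j=\delta_{ij}y$ and
$e_iy=y^2=0$. Let $\ell$ be the coefficient of $y$, let $\beta=\sum_{i=1}^5
i\, e_i \otimes e_i$, and let $f$ be the partition function. Thus $f$ vanishes
unless the graph is a disjoint union of cycles, and a cycle of length $N$
contributes the factor $1^N+\cdots+5^N$. We have $f \in X_7=Y_7$.

The sign changes $e_i \mapsto \pm e_i$ are automorphisms of the model, so they
fix every $a_G$. Their fixed spaces in $A$, $A^{\otimes 2}$ and $A^{\otimes
3}$ have dimensions $2$, $4+5=9$ and $8+3 \cdot 2 \cdot 5=38$. Hence $r(f,1)
\leq 2$ and $r(f,3) \leq 38$.

A single labelled vertex gives $1 \in A$, and a triangle with one labelled
vertex gives a nonzero multiple of $y$. Disjoint unions of two such graphs
therefore span $\langle 1,y \rangle^{\otimes 2}$. The path with $j$ edges,
labelled at both ends, gives $\sum_i i^j e_i \otimes e_i$. For $j=1,\ldots,5$,
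these elements span the same space as the tensors $e_i \otimes e_i$. So
loopless graphs span the whole fixed space in $A^{\otimes 2}$, on which the
form is nondegenerate. Thus $r(f,2)=9$, and $9^2>2 \cdot 38$.
\end{proof}

\end{document}
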